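\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\ZZ}{{\mathcal Z}}

\begin{document}
\title{Complete deformations of projective Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Subject classification}: Primary 32G05, 53D17, 14E30}

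\section{Introduction}
A holomorphic Poisson structure $\sigma$ on a compact complex manifold $M$ turns a class $[\omega]\in H^1(M,T^*)$ into an infinitesimal deformation $\sigma([\omega])\in H^1(M,T)$. Goto \cite{Goto} showed that this is unobstructed when $\omega$ is K\"ahler, and Hitchin (Theorem 1 in \cite{Hit}) that it is unobstructed for every class if $M$ satisfies the $\partial\bar\partial$-lemma. For closed $\omega$, Fiorenza and Manetti \cite{FM} weakened the hypothesis to the surjectivity of $H^2(M,\C)\rightarrow H^2(M,\OO)$, and Gualtieri \cite{Gua} gave a proof using Dirac structures.

All of these arguments produce a family over a small disc. When $H^2(M,\OO)=0$, however, Hitchin found that the family behaves like the trajectory of a flow: each fibre has a Poisson structure $\sigma_t$, the Kodaira-Spencer class at $t$ is $\sigma_t([\omega])$, and the periods are linear in $t$. One may then ask whether the flow is complete. There is evidence for this in the surfaces studied in \cite{Hit}, in the deformations of Hilbert schemes in \cite{NS}, and in Namikawa's work \cite{Nam} on non-compact symplectic varieties, where a $\C^*$-action spreads a small family over the whole line.

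We prove here that if $M$ is a compact K\"ahler Poisson manifold with $H^2(M,\OO)=0$, then it lies in a smooth family of projective Poisson manifolds $(M_s,\sigma_s)$ parametrized by the {\it entire vector space} $H^2(M,\C)$, whose Kodaira-Spencer class at any point $s$ in any direction $[\omega]$ is $\sigma_s([\omega])$. So the deformations exist for all classes simultaneously, for all complex time, and without singular fibres. For an arbitrary projective Poisson manifold we obtain such a family over the complex span of the divisor classes if and only if $\sigma$ annihilates the holomorphic $2$-forms (Theorem \ref{main}). The method is tied to line bundles. It does not treat non-projective manifolds, or the transcendental classes which occur when $H^2(M,\OO)\ne 0$.

The proof starts from two observations. The flow in the direction of the canonical class is trivial, and so is complete. And if $X\rightarrow Z$ is a proper Poisson map, a complete flow of $Z$ lifts to one of $X$. An extremal contraction lowers the Picard number by one, and the missing direction is the canonical class, so we can argue by induction along the minimal model programme.

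The difficulty lies in the flips. To undo a flip in a family we have to contract curves on which $K$ is {\it positive}, in every fibre, and the base point free theorem does not apply to these. What replaces it is an inequality, valid for any bivector field, between its poles, log discrepancies and asymptotic base loci. We prove this in Section \ref{poles} with a Monge-Amp\`ere equation and the Bochner formula, and apply it in Section \ref{contr}.

\section{Poisson geometry}
\subsection{Basics}
Our varieties and complex spaces are normal, so a Poisson bracket on the smooth locus extends to the whole structure sheaf. We write $\sigma(dg)=\{\,\cdot\,,g\}$. For the terminology and basic theorems of the minimal model programme we refer to \cite{KM}. By $N^1(X)$ we mean the rational vector space of Cartier divisors modulo numerical equivalence, and a real class is called {\it generic} if it lies in no proper rational subspace.

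The canonical bundle is a Poisson module \cite{Pol}. Concretely, a local generator $\nu$ of a power of $K$ has a modular vector field $\xi_\nu$, where $\xi_\nu(f)\nu$ is the Lie derivative of $\nu$ along $\{f,\,\cdot\,\}$, and
\begin{equation}
\xi_{g\nu}=\xi_\nu+\sigma(d\log g).
\label{mod}
\end{equation}

Two line bundles with transition functions $g_{UV},g'_{UV}$ define a cocycle $\{\log g_{UV},\log g'_{VW}\}$, whose class $\langle L,L'\rangle\in H^2(X,\OO)$ is the contraction of $\sigma$ with the two Atiyah classes. We call $\sigma$ {\it isotropic} if this symmetric pairing on $\Pic X$ vanishes. From (\ref{mod}), $\langle K,\,\cdot\,\rangle=0$ whenever $K$ is $\Q$-Cartier.

\begin{lemma}\label{iso}
(i) On a projective manifold, $\sigma$ is isotropic if and only if $\sigma(\varphi)=0$ for every holomorphic $2$-form $\varphi$.

\noindent (ii) If $X$ is projective, $\Q$-factorial and klt, an isotropic Poisson structure on $X$ induces one on the target $Z$ of any $K$-negative extremal contraction, and on the flip $X^+$ if the contraction is small.
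\end{lemma}
\begin{prf}
(i) Let $L$ be ample, with K\"ahler form $\omega$. Then $\langle L,L\rangle$ is a non-zero multiple of the class of the $(0,2)$-form $\sigma(\omega^2)$. The pointwise inner product of this form with the harmonic form $\bar\varphi$ is a non-zero multiple of the constant $\sigma(\varphi)$. Now polarize.

\noindent (ii) The contraction $f$ has $Rf_*\OO=\OO$. So the bracket descends and $H^2(Z,\OO)=H^2(X,\OO)$. The flip is isomorphic to $X$ in codimension one, hence Poisson, and its rational Picard group is spanned by $\Pic Z$ and $K$.
\end{prf}

\subsection{Twistor families}
The following is a version with several parameters of Kaledin's twistor deformations \cite{Kal}. Let $\Lambda$ be a lattice, $S=\Lambda\otimes\C$, and $\partial_\lambda$ the constant vector field on $S$ defined by $\lambda\in\Lambda$. A {\it twistor family} over an open subset of $S$ consists of a proper map $\XX\rightarrow S$ onto that subset with connected fibres $X_s$, line bundles $L_\lambda$ on $\XX$ depending multiplicatively on $\lambda$, and a graded Poisson bracket on the sheaf of algebras $\bigoplus_\lambda L_\lambda$ such that
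$$\{h,u\}=(\partial_\lambda h)u\qquad (h\in\OO_S,\ u\in L_\lambda).$$
In other words, the associated torus bundle is Poisson and its projection to $S$ is a moment map. In degree zero the bracket is $\OO_S$-linear and gives a Poisson structure $\sigma_s$ on each fibre. For a sublattice $\Lambda'$, the family restricts to a twistor family over any translate of $\Lambda'\otimes\C$.

A local generator $u$ of $L_\lambda$ defines a vector field $\xi_u=\{\,\cdot\,,\log u\}$ on $\XX$. It lifts $\partial_\lambda$, preserves the bracket and obeys the rule (\ref{mod}). So if we identify $\lambda$ with the Atiyah class of $L_\lambda$, the Kodaira-Spencer class at $s$ in the direction $\lambda$ is $\sigma_s(\lambda)$. On $\XX$ we let $K$ denote the relative canonical class. Then (\ref{mod}) also shows that a generator $u\nu$ of $L_\lambda\otimes K^j$ determines a lift $\xi_{u\nu}=\xi_u+\xi_\nu$ of $\partial_\lambda$ which does not depend on the factorization.

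\begin{lemma}\label{darboux}
Let $\lambda_1,\dots,\lambda_r$ be a basis of $\Lambda$. Near any point of $\XX$ there are generators $u_i$ of $L_{\lambda_i}$ with $\{u_i,u_j\}=0$.
\end{lemma}
\begin{prf}
Let $t_i$ be the corresponding coordinates, centred at the image of the point, and start with any generators. Keep $u_2,\dots,u_r$ on $t_1=0$, and redefine them elsewhere to be invariant under the Hamiltonian flow of $\log u_1$ on the torus bundle. Repeat with $u_2$ and $t_2=0$, and so on. Each flow commutes with the earlier ones, so the relations already obtained persist.
\end{prf}

The vector fields $\xi_{u_i}$ then commute. Their flows identify a neighbourhood with a product $V\times B$, where $V$ is open in a fibre, $B$ is a ball in $S$, and $\sigma_s$ is constant. We call this a {\it chart}. In particular, if the base is connected and one fibre is smooth, or klt, then so are all the others.

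We shall prove the following in Section \ref{ind}.

\begin{thm}\label{klt}
Let $X$ be a projective $\Q$-factorial klt variety with an isotropic Poisson structure, and $\kappa$ a generic ample class. Then $X$ is the fibre over $0$ of a twistor family over the whole of $S$, such that $\lambda\mapsto L_\lambda\vert_X$ identifies $\Lambda\otimes\Q$ with $N^1(X)$, and $\kappa$ is ample on every fibre.
\end{thm}

For manifolds this gives the main result.

\begin{thm}\label{main}
Let $(M,\sigma)$ be a projective Poisson manifold, and $S\subset H^2(M,\C)$ the complex span of the divisor classes. The following are equivalent:

\noindent (i) $\sigma(\varphi)=0$ for every holomorphic $2$-form $\varphi$;

\noindent (ii) there is a smooth proper holomorphic family of projective Poisson manifolds $(M_s,\sigma_s)$ over the whole of $S$, with fibre $(M,\sigma)$ at $0$, such that at each point $s$, every $[\omega]\in S$ has type $(1,1)$ and the Kodaira-Spencer class in the direction $[\omega]$ is $\sigma_s([\omega])$.

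\noindent In particular, every compact K\"ahler Poisson manifold with $H^2(M,\OO)=0$ has such a family over $H^2(M,\C)$.
\end{thm}
\begin{prf}
Lemma \ref{iso} and Theorem \ref{klt} show that (i) implies (ii). Conversely, if an ample class $[\omega]$ stays of type $(1,1)$ to first order in the direction $\sigma([\omega])$, then $\sigma(\omega^2)$ is $\bar\partial$-exact, and (i) follows as in Lemma \ref{iso}. Finally, a compact K\"ahler manifold with $H^2(M,\OO)=0$ is projective, satisfies (i), and has $S=H^2(M,\C)$.
\end{prf}

\begin{rmk}
Other features found in \cite{Hit} for small $t$ now hold globally. On the zero scheme of the Poisson tensor $\xi_u$ depends only on $\lambda$, so this scheme is the same for all $s$. Where $\sigma_s$ is symplectic, each chart extends the symplectic form to a closed form on $V\times B$. Two such extensions differ by $\pm\sum dt_i\wedge d\log (u_i/u_i')$ modulo $dt_i\wedge dt_j$, so the periods are affine linear functions on $S$.
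\end{rmk}

\subsection{Two constructions}
\begin{prp}\label{lift}
Let $\ZZ$ be a twistor family over the whole of $S$, and $f:X\rightarrow Z_0$ a proper surjective Poisson map with connected fibres. Then $f$ extends to a proper map $F:\XX\rightarrow\ZZ$ such that $\XX$, with the bundles $F^*L_\lambda$, is a twistor family over $S$.
\end{prp}
\begin{prf}
By a {\it lift} over an open subset of $\ZZ$ we mean a proper map $F$ to it, with a graded Poisson bracket on $\bigoplus F^*L_\lambda$ which is compatible with the given one and is $\OO_S$-linear in degree zero.

Over a chart $V\times B$ the commuting vector fields $\xi_{u_i}$ are defined upstairs too. By properness they trivialize the lift along $B$. Conversely, any Poisson space proper over $V$ gives a product lift. Thus restriction to any slice $V\times\{s\}$ is an equivalence between lifts over the chart and Poisson spaces proper over the slice. In particular an isomorphism over the slice extends uniquely over the chart.

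Now fix a point of $S$. If $B$ is a small enough ball around it, then by compactness $\ZZ\vert_B$ has three finite coverings by charts over $B$, each a star refinement of the next. Given $s\in B$ and a Poisson space proper over $Z_s$, form the product lift on each of these charts. Two charts of the finest covering which meet lie in a common larger one, and unique extension identifies their lifts on the overlap. Unique extension in the coarsest covering shows that these identifications are independent of choices and satisfy the cocycle condition. Isomorphisms glue in the same way.

So restriction from $\ZZ\vert_B$ to $Z_s$ is an equivalence for every $s\in B$. This says that the lifts form a locally constant stack on $S$. As $S$ is contractible the stack is constant, and the object over $0$ extends.
\end{prf}

\begin{prp}\label{addK}
If $\XX\rightarrow S$ is a twistor family and $mK$ is Cartier, then $\XX\times\C\rightarrow S\times\C$ is a twistor family for the lattice $\Lambda\oplus\Z$ and the bundles $L_\lambda\otimes K^{jm}$.
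\end{prp}
\begin{prf}
The canonical bundle of the torus bundle is the pull-back of $K$. The Lie derivative along Hamiltonian vector fields therefore extends the Poisson bracket to $\bigoplus L_\lambda\otimes K^{jm}$. Let $t$ be the new coordinate and $e$ the Euler field of the grading by $j$, and add the bivector $\partial/\partial t\wedge e$. The sum is Poisson because $\partial/\partial t$ and $e$ are commuting Poisson vector fields, and it has the required moment map.
\end{prf}

\subsection{Pseudoeffective canonical class}
The next result will start the induction. Its proof adapts an argument of Demailly \cite{Dem}, which was used for foliations in \cite{LPT}.

\begin{prp}\label{psef}
On a projective klt variety with $K$ pseudoeffective, an isotropic Poisson structure is zero.
\end{prp}
\begin{prf}
Suppose not. Let $X^\circ$ be the set of smooth points where $\sigma\ne 0$, and $\omega$ a Fubini-Study form. The ideal $I$ of $X\backslash X^\circ$ is preserved by Hamiltonian vector fields. So if $\rho=\log\sum\vert s_i\vert^2$, where the $s_i$ generate a twist of $I$, then $\sigma(\partial\rho)$ is bounded. Taking functions of $\rho/j$ we obtain cut-offs $\chi_j\rightarrow 1$, compactly supported in $X^\circ$, with $\sigma(\partial\chi_j)\rightarrow 0$ uniformly.

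A singular metric of semipositive curvature on $K$ defines a measure $\mu$ on $X^\circ$, which is finite because $X$ is klt. In local coordinates its density is $e^\phi$ with $\phi$ plurisubharmonic. Let $Y^j=e^{-\phi}\partial_i(\sigma^{ij}e^\phi)$ be the divergence of $\sigma$. It is locally in $L^2(\mu)$, since $e^{\phi/2}$ is locally in $W^{1,2}$. We have an inequality of Hermitian tensor densities
$$\partial_i\partial_{\bar k}(\sigma^{ij}\bar\sigma^{k\ell}e^\phi)\ge Y^j\bar Y^\ell e^\phi.$$
Indeed for smooth $\phi$ the difference is $\sigma^{ij}\bar\sigma^{k\ell}\phi_{i\bar k}e^\phi$, and the general case follows by regularization. Pair this with $\chi_j^2\omega$ and integrate by parts once. Since $d\omega=0$, the Cauchy-Schwarz inequality gives
$$\int\chi_j^2\vert Y\vert^2\mu\le C\int\vert\sigma(\partial\chi_j)\vert^2\mu\rightarrow 0,$$
so $Y=0$.

As $\sigma$ is isotropic, a \v Cech trivialization and a partition of unity on $X$ give $\sigma(\omega^2)=\bar\partial\beta$ with $\beta$ smooth and bounded. Contracting with $\bar\sigma$ and using $Y=0$, we find that $\int\chi_j\vert\sigma\vert^2\mu$ is a constant times $\int\bar\sigma(\bar\partial\chi_j,\beta)\mu$. This tends to zero, a contradiction.
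\end{prf}

\section{Poles of bivector fields}\label{poles}
\subsection{The inequality}\label{facts}
Let $Y$ be a klt variety, projective over an affine variety $U$. A {\it valuation} $v$ will mean a positive rational multiple of the order of vanishing along a divisor over $Y$, and $A(v)$ is its log discrepancy. For a $\Q$-Cartier divisor $L$, let $v\Vert L\Vert$ be the infimum of $v(D)$ over effective $D\sim_\Q L$. This is convex in $L$ and is unchanged on shrinking $U$. Ampleness and bigness are relative to $U$.

We use three standard facts. For an ideal or a $\Q$-Cartier divisor $D$ we have $\vert v(D)\vert\le CA(v)$ for all $v$. If $A(v)-v(D)>0$ for all $v$, then $A(v)-v(D)\ge\epsilon A(v)$ for some $\epsilon>0$. Both are read off from a log resolution. Thirdly, if $L$ is big and $\epsilon>0$, then for sufficiently divisible $k$ the base ideal $\mathfrak b_k$ of $kL$ satisfies
\begin{equation}
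v(\mathfrak b_k)/k\le v\Vert L\Vert+\epsilon A(v)\quad\mbox{for all }v.
\label{JM}
\end{equation}
This is the usual comparison with asymptotic multiplier ideals (see \cite{JM}), applied on a resolution.

\begin{thm}\label{ineq}
Let $\Delta,\Theta$ be effective $\Q$-Cartier $\Q$-divisors on $Y$ such that $\Delta$ is big, $K+\Delta\sim_\Q\Theta$, and $A(v)+v(\Theta)-v(\Delta)>0$ for all $v$. Then for any algebraic bivector field $\Sigma$ on the smooth locus of $Y$, any non-zero rational functions $g_1,g_2$, and any $v$,
$$A(v)+v(\Theta)-v\Vert\Delta\Vert\ge -v\big(\Sigma(d\log g_1,d\log g_2)\big).$$
\end{thm}

When $\Delta$ is ample this follows from the extension theorem for forms in \cite{GKKP}. The point is the term $v\Vert\Delta\Vert$, for which we assume no finite generation. Our use of approximate Monge-Amp\`ere equations on resolutions is in the spirit of the proofs of semistability of tangent sheaves by Enoki and Guenancia (see \cite{Gue}).

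We describe metrics on line bundles by their weights $\phi$, and normalize $dd^c$ so that $dd^c\phi$ represents the first Chern class. For a $\Q$-divisor $D$, $\vert s_D\vert$ is the norm of the defining section in a smooth metric. Pull-backs to higher models are left out of the notation.

\subsection{Approximation}
Let $L$ be a big $\Q$-divisor on a projective manifold $W$ of dimension $n$, and $\mathfrak f$ the ideal of its augmented base locus ${\bf B}_+$. For $k$ sufficiently divisible, take any smooth model $W_k\rightarrow W$ on which $\mathfrak b_k$ and $\mathfrak f$ define divisors $kD_k$ and $F$, and put $M_k=L-D_k$. The second part of the next lemma is a form of the special Fujita approximations conjectured by Li \cite{Li} and established in \cite{Tru}. We give a direct proof of what we need.

\begin{lemma}\label{approx}
(i) Fix a smooth weight $\phi_0$ on $L$. There are constants $c$ and $C_k$, with $c$ independent of $k$, such that every plurisubharmonic weight $\phi\le\phi_0$ satisfies
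$$\phi-\phi_0\le\log\vert s_{D_k}\vert^2-(c/k)\log\vert s_F\vert^2+C_k.$$
In particular $v(D_k)\le v\Vert L\Vert+(c/k)v(F)$.

\noindent (ii) If $\Pi$ is an effective divisor supported in ${\bf B}_+$, then $(K_{W_k/W}+D_k+\Pi)M_k^{n-1}\rightarrow 0$ as $k$ runs through the factorials.
\end{lemma}
\begin{prf}
(i) Take $H$ sufficiently ample, and $k_0$ such that the base ideal of $k_0L-H$ contains a power $\mathfrak f^c$. By the Ohsawa-Takegoshi theorem, for any point $x$ with $\phi(x)>-\infty$ there is a section of $(k-k_0)L+H$, of uniformly bounded $L^2$ norm, whose squared length at $x$ is
$$e^{(k-k_0)(\phi-\phi_0)(x)}\ge e^{k(\phi-\phi_0)(x)}.$$
Its products with a basis of sections of $k_0L-H$ are bounded sections of $kL$. This is the first inequality. For the second, apply it to the weights defined by effective divisors.

\noindent (ii) Let $E\subset W_k$ be a prime divisor with $EM_k^{n-1}>0$, and $v$ its valuation. We claim that
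$$v(K_{W_k/W}+D_k+\Pi)\le Cv(F)$$
with $C$ independent of $k$ and $E$. This is clear for $\Pi$, and for $D_k$, which decreases with $k$. If $v(F)=0$ then $E$ is not exceptional over $W$, because $kL$ embeds the complement of ${\bf B}_+$.

Otherwise take a local function $x\in\mathfrak f$ with $v(x)=v(F)>0$. Take also sections $s_0,\dots,s_{n-1}$ of $kL$ with $v(s_i)=kv(D_k)$, whose ratios $y_i=s_i/s_0$ are algebraically independent on $E$. The form $d\log x\wedge dy_1\wedge\dots\wedge dy_{n-1}$ has a simple pole along $E$. Writing it in local coordinates on $W$ we get
$$A_W(v)\le v(F)+\sum_i\max_j\big(-v(\partial_jy_i)\big).$$
We may suppose that $T\otimes H$ is globally generated. Contracting its sections with $s_0^2dy_i$ gives sections of $2kL+H$, and multiplying these by sections of $k_0L-H$ gives sections of $(2k+k_0)L$. Hence, by (i),
$$v(s_0^2\partial_jy_i)\ge 2kv\Vert L\Vert-cv(F)\ge 2v(s_0)-3cv(F),$$
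which proves the claim.

It remains to see that $FM_k^{n-1}\rightarrow 0$. On a fixed model where $F$ is a divisor, the limit is the positive intersection product $F\cdot\langle L^{n-1}\rangle$. By \cite{BFJ}, the product of $\langle L^{n-1}\rangle$ with a prime divisor is the restricted volume of $L$ on it. By \cite{ELMNP}, this vanishes for a component of the augmented base locus.
\end{prf}

\subsection{The Monge-Amp\`ere equation}
We now prove Theorem \ref{ineq}. The plan is to construct K\"ahler metrics with almost minimal singularities and a fixed lower bound for the volume form, in which $\Sigma$ is nearly bounded.

\medskip\noindent{\it Reduction to a projective manifold.} Resolve $Y$. Add a large effective exceptional divisor to $\Delta$, and add the same divisor together with the relative canonical divisor to $\Theta$. This changes neither the hypotheses nor the conclusion, and the poles of $\Sigma$ now lie in the stable base locus of $\Delta$.

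Compactify to a projective manifold $W$, of dimension $n$, mapping to the projective closure of $U$. Let $Q$ be a large multiple of the pull-back of the hyperplane at infinity, with semipositive curvature form $\omega_Q$. Add to $\Theta$ a suitable large divisor supported on $Q$, and to $\Delta$ a general $\Q$-divisor equivalent to a large multiple of $Q$. The hypotheses then hold on all of $W$. Moreover $\Sigma$ is a section of $\Lambda^2T(Q+\Pi)$, where $\Pi$ lies in the stable base locus of $\Delta+jQ$ for all $j$. From now on $A=A_W$. By Kodaira's lemma $\Delta\sim_\Q H_0+\Delta_0$, with $H_0$ ample, $\Delta_0$ effective and
$$A(v)+v(\Theta)-v(\Delta_0)\ge\epsilon_0A(v)$$
for some $\epsilon_0>0$. Fix a small rational $\epsilon>0$. We apply Lemma \ref{approx} to $L=\Delta+\epsilon^{-1}Q$.

\medskip\noindent{\it A reference metric.} Fix $l$ large and divisible, so that $D_l\le\Delta_0$. Choose $W_l$ so that $g_1,g_2$ are morphisms to $\PP_1$, and so that the exceptional locus and the supports of $\Delta_0,\Theta,F$ lie in a simple normal crossing divisor $\Gamma$. For a suitable arbitrarily small effective $\Q$-divisor $E'$ with support $\Gamma$ we have $L\sim_\Q M'+Q+D'$, where
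$$M'=(1-\epsilon)M_l+\epsilon H_0-E'\ \mbox{ is ample},\qquad D'=(1-\epsilon)D_l+\epsilon\Delta_0+E'.$$
Put
$$G=D'-D_l+(c/l)F\ge 0,\qquad a(v)=A(v)+v(\Theta)-v(D').$$
Taking $l$ large and $E'$ small we arrange that
\begin{equation}
v(G)\le C_0\epsilon A(v)
\label{G}
\end{equation}
with $C_0$ independent of $\epsilon$. For small $\epsilon$ it follows that $a(v)>v(G)$ for all $v$. Writing a subscript $E$ for the value on a component $E$ of $\Gamma$, choose $0<\gamma<1$ smaller than every $a_E-G_E$.

Take a K\"ahler form $\alpha_0$ in $M'$, and for small $\delta>0$ form the standard conical metric
$$\alpha=\alpha_0+\omega_Q+\delta\, dd^c\sum_E\vert s_E\vert^{2\gamma}.$$
It has bounded potentials, $\alpha\ge\omega_Q$, and $\alpha^n$ dominates a multiple of $\prod\vert s_E\vert^{2\gamma-2}dV$. Let $\phi'$ be a weight on $L$ with curvature $\alpha+[D']$, and $\theta$ a weight on $K_W+L$ with curvature $[\Theta]+\epsilon^{-1}\omega_Q$. Then $\mu=e^{\theta-\phi'}$ is a finite measure, comparable on $W_l$ to $\prod\vert s_E\vert^{2a_E-2}dV$. Off $\Gamma$ its Ricci form is at most $\alpha$.

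\medskip\noindent{\it The equation.} Let $k$ be a large factorial and choose $W_k\rightarrow W_l$ to be an isomorphism off $\Gamma$, with the preimage of $\Gamma$ a simple normal crossing divisor. Let $D''$ be the sum of $D'$ and a small effective exceptional divisor, with $L-D''$ ample on $W_k$. For small rational $\eta>0$ put
$$D=(1-\eta)D_k+\eta D'',\qquad M=L-D,\qquad B=D'-D.$$
Then $M$ is ample, $B$ is positive on every divisor over $\Gamma$, and $B\le G$ by Lemma \ref{approx}(i). We look for a weight $\phi$ on $L$ with curvature $\omega+[D]$, where $\omega$ is a positive current in $M$ with bounded potentials, such that
\begin{equation}
\omega^n=e^f\mu,\qquad f=\phi-\phi'.
\label{MA}
\end{equation}
With $\omega_M$ a K\"ahler form in $M$, this reads $(\omega_M+dd^c\psi)^n=e^{\psi+\psi^+-\psi^-}dV$. Here $\psi^\pm$ are quasi-plurisubharmonic and smooth off $\Gamma$, and $e^{-\psi^-}$ is comparable to $\prod\vert s_E\vert^{-2\max(0,1-a_E+B_E)}$, the product being over the divisors of $W_k$ above $\Gamma$. This lies in $L^p$ for some $p>1$, because $a_E>B_E$.

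Such an equation has a bounded solution \cite{EGZ}. By Theorem B.1 of \cite{BBEGZ} it satisfies $\omega=O(e^{-\psi^-})\omega_M$, and is then smooth off $\Gamma$. Since $1-a_E\le D'_E=D_E+B_E$, we obtain
\begin{equation}
\omega=O(\vert s_{D+2B}\vert^{-2})\,\omega_M.
\label{growth}
\end{equation}

In what follows, constants called $C$ or $C_1$ are independent of $k$ and $\eta$. The function $f$ tends to $+\infty$ at $\Gamma$. At its minimum $\omega\ge\alpha$, so $e^f\ge\alpha^n/\mu$ there, and $f\ge -C$. Next, $\int e^f\mu=M^n$ is at most the volume of $L$. By compactness of normalized plurisubharmonic weights this bounds $\sup(\phi-\phi_0)$ from above. Lemma \ref{approx}(i) for the index $l$ now gives
\begin{equation}
C^{-1}\le e^f\le C\vert s_G\vert^{-2}.
\label{f}
\end{equation}
By the choice of $\gamma$, the ratio $\omega^n/\alpha^n$ is therefore bounded and tends to zero at $\Gamma$, uniformly in $k$ and $\eta$.

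\medskip\noindent{\it The Bochner formula.} Off $\Gamma$ we have $dd^cf=\omega-\alpha$, so $\Ric\omega\le 2\alpha$. Regard $\Sigma$ as a section of $\Lambda^2T(Q)$, and take norms and traces with respect to $\omega$. The mean curvature of this bundle is at most $3\tr\alpha$. Hence $u=\log\vert\Sigma\vert^2-4f$ satisfies
$$\tr dd^cu\ge\tr\alpha-4n.$$
At a point where $\tr\alpha\le 4n+1$ we have $\omega\ge\alpha/C$. By the behaviour of $\omega^n/\alpha^n$, such a point lies in a fixed compact subset of the complement of $\Gamma$, and $\omega\le C\alpha$ there. So $u\le C_1$ at such points. Consequently
$$\tr dd^cu\ge 1\quad\mbox{where }u>C_1.$$

On $W_k$ the poles of $\Sigma$ are at most $\Pi+K_{W_k/W}$, as one sees by regarding it as an $(n-2)$-form with values in $K^*$. Also $e^{-f}$ is comparable to $\vert s_B\vert^2$. So (\ref{growth}) gives
$$u\le-\log\vert s_R\vert^2+O(1),\qquad R=2D+\Pi+K_{W_k/W}.$$
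Let $\chi$ be a smooth convex function which vanishes on $(-\infty,0]$ and has slope $1$ on $[1,\infty)$, and put $w=\chi(u-C_1)$. For $\delta'>0$ let $\rho=\log\vert s_{R+\delta'\Gamma}\vert^2$. Off $\Gamma$ we have $dd^c\rho=-\tau$, where $\tau$ is a smooth form in the class $R+\delta'\Gamma$. The function $\chi(w+\rho+j)$ has compact support in the complement of $\Gamma$, so Stokes' theorem gives
$$0\ge\int\chi'(w+\rho+j)\,(dd^cw-\tau)\wedge\omega^{n-1}.$$
Let $j\rightarrow\infty$ and then $\delta'\rightarrow 0$. As $\omega$ has bounded potentials, we get
$$\int_{\{u>C_1+1\}}\omega^n\le nRM^{n-1}.$$
By Lemma \ref{approx}(ii), the right hand side tends to zero if we let $\eta\rightarrow 0$ and then $k\rightarrow\infty$. Together with (\ref{f}), this shows that
\begin{equation}
\vert\Sigma\vert^2\le C\vert s_G\vert^{-8}\quad\mbox{outside a set of arbitrarily small $\mu$-measure.}
\label{bound}
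\end{equation}

\medskip\noindent{\it Integration.} The forms $\beta_i=dd^c\log(1+\vert g_i\vert^{2\epsilon})$ are pulled back from $\PP_1$, where they are positive currents with bounded potentials. So $\int\beta_1\wedge\beta_2\wedge\omega^{n-2}$ is an intersection number of nef classes. It is at most $C$, because $L-M$ is effective. Pointwise we have
$$\Phi:=\vert s_Q\vert^2\,\vert\Sigma(d\log g_1,d\log g_2)\vert^2\prod_{i=1}^2\frac{\vert g_i\vert^{2\epsilon}}{(1+\vert g_i\vert^{2\epsilon})^2}\le C\vert\Sigma\vert^2\,\frac{\beta_1\wedge\beta_2\wedge\omega^{n-2}}{\omega^n}.$$
By (\ref{f}) and (\ref{bound}), the integral of the fixed function $\vert s_G\vert^8\Phi$ against $\mu$ is bounded by $C$ over sets whose complements have arbitrarily small measure. So this function is integrable. Looking at the order along a valuation centred over $U$, we find
$$a(v)+4v(G)+\epsilon\vert v(g_1)\vert+\epsilon\vert v(g_2)\vert+v\big(\Sigma(d\log g_1,d\log g_2)\big)>0.$$
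Finally $v(D')\ge v\Vert L\Vert$, which is at least $v\Vert\Delta\Vert$ computed over $U$. Letting $\epsilon\rightarrow 0$ and using (\ref{G}) proves Theorem \ref{ineq}. \hfill$\Box$

\section{Contractions in a twistor family}\label{contr}
\subsection{Algebraic models}
Twistor families are usually transcendental. To apply Theorem \ref{ineq} we show that, along a line, they solve an algebraic differential equation.

\begin{lemma}\label{alg}
Let $\XX$ be a twistor family over a disc, for a single ample line bundle $L$, with klt fibres. Suppose finitely many further line bundles on $\XX$ are given. After replacing $L$ by a power and rescaling and shrinking the disc, there are

\noindent (i) a smooth affine variety $P$, with an algebraic vector field $\zeta$ and a Zariski dense integral curve $\iota(t)$;

\noindent (ii) a flat projective family $X_P\rightarrow P$ with $X_P$ klt and $\iota^*X_P\cong\XX$;

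\noindent (iii) extensions to $X_P$ of $L\vert_{X_0}$ and of the restrictions to $X_0$ of the other bundles, with an algebraic graded Poisson bracket on $\bigoplus L^m$ such that $\{h,u\}=m(\zeta h)u$ for $h\in\OO_P$, $u\in L^m$.
\end{lemma}
\begin{prf}
We may assume that $L$ is very ample, that its positive powers have no higher cohomology, and that the spaces $R_m=H^0(X_t,L^m)$ are generated by a basis $x_0,\dots,x_d$ of $R_1$. Choose monomial bases for the $R_m$ at $t=0$. The bracket is determined by $q_{ij}=\{x_i,x_j\}\in R_2$. We view $q$ as an element of the middle term of the Koszul complex
$$\Hom(R_1,R_1)\stackrel{\delta}\rightarrow\Hom(\Lambda^2R_1,R_2)\stackrel{\delta}\rightarrow\Hom(\Lambda^3R_1,R_3).$$
This complex comes from an acyclic resolution of $\OO$, and its middle cohomology is $H^1(X_t,\OO)$.

We first fix a gauge. The basis may be changed by a matrix $g(t)$. Also $H^1(X_0,\C)\rightarrow H^1(X_0,\OO)$ is onto, $X_0$ being normal and projective. Choose a space of locally constant cocycles mapping isomorphically to $H^1(X_0,\OO)$, and a path $w(t)$ in it with $w(0)=0$. We may multiply the transition functions of $L$ by $\exp w_{UV}(t)$, since $u\mapsto e^{mc(t)}u$ preserves the bracket for any function $c(t)$.

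The new $q$ is a holomorphic function of $t,g,w$ plus a term linear in $(\dot g,\dot w)$. By the Leibniz rule, $\dot g$ contributes an arbitrary coboundary and $\dot w$ contributes a cocycle representing its class, up to sign. So the linear term maps onto $\ker\delta$. Choose a linear map $\ell$, constant in the monomial bases, which restricts to an isomorphism on $\ker\delta$ at $t=0$. Solving an ordinary differential equation for $(g,w)$, we arrange that $\ell(q)=0$ for all $t$.

Let ${\mathcal A}\subset\C\{t\}$ be the local ring generated by the coordinates of the Hilbert point of $X_t$ and the coefficients of $q$. It contains the structure constants of $\bigoplus R_m$. We claim that it is closed under $d/dt$. Let $y$ be a polynomial in the ideal of $X_t$ which expresses a monomial in terms of the basis. The relation $\{y,x_0\}=0$ and the Jacobi identity read
$$\dot y\,x_0=-\sum_i\frac{\partial y}{\partial x_i}q_{i0},\qquad \sum_{\rm cyclic}\dot q_{ij}x_k=-\sum_{\rm cyclic}\sum_l\frac{\partial q_{ij}}{\partial x_l}q_{lk}.$$
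The left hand side of the second equation is $\delta\dot q$. Together with $\ell(\dot q)=0$, these are linear systems over ${\mathcal A}$ for $\dot y$ and $\dot q$ which are injective at $t=0$. The claim follows.

Thus ${\mathcal A}$ is the local ring of an affine variety $P$ at a point $p$, with a vector field $\zeta$ whose integral curve through $p$ is Zariski dense. After shrinking $P$, the family and the bracket are defined over it. The singular locus of $P$ is invariant under $\zeta$, so it does not contain $p$. Similarly, the locus where $X_P$ fails to be normal and klt, with $mK$ Cartier for $m$ the index of $X_0$, misses the fibre over a general $\iota(t)$. It is invariant under the local lifts $\xi_u$ of $\zeta$, so it misses the fibre over $p$ too.

A further line bundle on $\XX$ gives a section of $\Pic_{X_P/P}$ along $\iota$. The number $h^1(X_t,\OO)=b_1(X_t)/2$ is constant. By generic flatness the Picard scheme has dimension $\dim P+h^1$ at a general point of the section, and so at least this at $t=0$. Its tangent space there has dimension at most $\dim P+h^1$. Hence it is smooth over $P$ at that point, and the bundle on $X_0$ extends after an \'etale base change, to which $\zeta$ and $\iota$ lift.
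\end{prf}

\subsection{Base point freeness}
In this subsection $\XX$ is a twistor family over the whole of $S$, with klt fibres. We assume that $\Lambda\otimes\Q=N^1(X_0)$ and that each fibre carries an ample $L_\lambda$. Numerical triviality is constant in the family, so we may regard $K$ as an element of $\Lambda\otimes\Q$. Let $N\in\Lambda\otimes\R$ be a class such that
\begin{equation}
\mbox{no proper rational subspace contains both $N$ and $K$.}
\label{span}
\end{equation}
We say that $N$ is {\it contractible} at $s$ if there is a morphism $f:X_s\rightarrow Z_s$ with $Rf_*\OO=\OO$ such that $N$ is the pull-back of an ample class, and each line bundle $L_\lambda\otimes K^j$ of degree zero on the contracted curves is a pull-back.

The classes of degree zero on these curves form a rational subspace containing $N$. So (\ref{span}) implies that, for every $\lambda$, some $L_{i\lambda}\otimes K^j$ with $i>0$ is a pull-back.

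\begin{lemma}\label{spread}
If $N$ is contractible at $s$, then over a neighbourhood of $s$ the map $f$ extends to $F:\XX\rightarrow\ZZ$ with $F_*\OO=\OO$. Locally on $\ZZ$ this is the product of $f$ with a ball, and it exhibits $N$ as contractible at the nearby points.
\end{lemma}
\begin{prf}
Choose $\lambda$ so that $L_\lambda\vert_{X_s}$ is the pull-back of a sufficiently ample bundle. Then $H^1(X_s,L_\lambda)=0$, so its sections extend, and we let $F$ be the Stein factorization of the map they define. Since $R^1f_*\OO=0$, cohomology and base change shows that the fibre of $\ZZ$ over $s$ is $Z_s$. It also shows that a bundle which is trivial near a fibre of $f$ in $X_s$ is trivial on some neighbourhood $F^{-1}(V)$ of that fibre.

A generator of $L_{i\lambda}\otimes K^j$ on $F^{-1}(V)$ gives a lift of $\partial_\lambda$ there, and this descends to $V$. Doing so for a basis of $\Lambda$ and composing the flows gives the product structure. The last assertion follows because ampleness is open.
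\end{prf}

\begin{prp}\label{bpf}
Suppose there are $m>0$ and an effective $\Q$-Cartier $\Q$-divisor ${\mathcal D}$ on $\XX$ such that $(\XX,{\mathcal D})$ is klt near $X_0$ and $mN-K-{\mathcal D}$ is ample on $X_0$. If $N$ is nef on $X_s$, then it is contractible at $s$. If in addition $N$ is ample on $X_0$, then it is ample on $X_s$.
\end{prp}
\begin{prf}
Take a ball in $S$ containing $0$ and $s$. Outside a proper analytic subset of it, ${\mathcal D}$ restricts to a klt boundary on the fibre, by generic smoothness on a log resolution. Enlarging the subset, we may assume that $mN-K-{\mathcal D}$ is ample on these fibres, and so is $N$ if it is ample on $X_0$.

The directions in $\Lambda$ which are ample on $X_s$ are Zariski dense. So we can choose one, $L$, such that the line through $s$ in that direction is not contained in the subset. Apply Lemma \ref{alg} to this line, with a basis of $\Lambda$ as the further bundles. The fibre over $p=\iota(0)$ is $X_s$. We work on $X_P$, shrinking $P$ around $p$ freely, and consider only valuations whose centre meets this fibre.

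Put $\Delta=mN-K$. For all but countably many $t$, the point $\iota(t)$ is very general in $P$, and on its fibre $\Delta$ is numerically a klt boundary plus an ample class. Choose a rational class $\Delta_1$ close to $\Delta$, with $\Delta-\Delta_1$ ample. On that fibre $\Delta_1$ is big and represented by a klt boundary. By base change this extends to $X_P$, and it is klt over an open subset of $P$. So there are a non-zero function $h$ on $P$ and $\epsilon>0$ with
$$A(v)+v(h)-v\Vert\Delta_1\Vert\ge\epsilon A(v).$$
Since $\iota$ is Zariski dense, $(\zeta^Jh)(p)\ne 0$ for some $J$. If $J=0$ then $v(h)=0$ and we can go straight to (\ref{final}) below, so suppose $J\ge 1$.

Let $\Delta'$ be any rational class with $\Delta'-\Delta$ ample. Then $K+\Delta'$ is ample over a neighbourhood of $p$, and the inequality
\begin{equation}
A(v)+b\,v(h)-v\Vert\Delta'\Vert\ge\epsilon A(v)\quad\mbox{for all }v
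\label{b}
\end{equation}
holds for $b=1$. We claim that (\ref{b}), for any rational $b\ge 0$ and any $\epsilon>0$, implies
\begin{equation}
A(v)+(b-1/J)v(h)-v\Vert\Delta'\Vert\ge 0.
\label{better}
\end{equation}

By (\ref{JM}), Bertini's theorem and Kodaira's lemma, we can write $\Delta'\sim_\Q D+H$ with $H$ ample, $D$ effective and $A(v)+b\,v(h)-v(D)>0$. After shrinking $P$ this holds for all valuations. Let $Y=\PP(\OO\oplus L)$ over $X_P$, with its two sections $Y_0,Y_\infty$, so that $K_Y+Y_0+Y_\infty$ is the pull-back of $K$. The bracket is a $\C^*$-invariant bivector field on $Y\backslash(Y_0\cup Y_\infty)$, and so extends to a bivector field $\Sigma$ on $Y$. Fix $v$, and put
$$\Delta_Y=D+(1-\delta)(Y_0+Y_\infty)+H',\qquad\Theta=\Theta_0+b\,{\rm div}\,h.$$
Here $\delta$ is small, $H'$ is general in the ample class $H+\delta(Y_0+Y_\infty)$, and $\Theta_0\sim_\Q K+\Delta'$ is effective with $v(\Theta_0)=0$. These satisfy the hypotheses of Theorem \ref{ineq}.

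Let $u$ be a generator of $L$ at the centre of $v$, viewed as a fibre coordinate on $Y$. For rational $r$, extend $v$ by $\tilde v(\sum y_ju^j)=\min(v(y_j)+jr)$. Then $A(\tilde v)=A(v)+\vert r\vert$. Sections of $k\Delta_Y$ are sums of sections of $k\Delta'+jL$ with $\vert j\vert\le k$, and so
$$\tilde v\Vert\Delta_Y\Vert\ge\vert r\vert+\inf_{\vert x\vert\le 1}\big(v\Vert\Delta'+xL\Vert+xr\big).$$
The convex function $x\mapsto v\Vert\Delta'+xL\Vert$ is finite near $0$. As $-r$ approaches a subgradient at $0$, the infimum approaches $v\Vert\Delta'\Vert$. Taking $g_1=\zeta^jh$ and $g_2=u$ in Theorem \ref{ineq}, we therefore obtain
$$A(v)+b\,v(h)-v\Vert\Delta'\Vert\ge v(\zeta^jh)-v(\zeta^{j+1}h).$$
Average over $0\le j<J$. As $v(\zeta^Jh)=0$, this gives (\ref{better}).

The mean of (\ref{b}) and (\ref{better}) is (\ref{b}) with $b-1/(2J)$ and $\epsilon/2$ in place of $b$ and $\epsilon$. After $2J$ steps we reach
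\begin{equation}
v\Vert\Delta'\Vert\le(1-4^{-J}\epsilon)A(v),
\label{final}
\end{equation}
with a constant independent of $\Delta'$. Now $v\Vert\Delta_1\Vert\le CA(v)$. So by convexity and (\ref{JM}), there is a rational $\delta>0$, independent of $\Delta'$, such that $(1-\delta)\Delta'+\delta\Delta_1$ is represented near the fibre by a klt boundary $D_2$. Take $\Delta'$ so close to $\Delta$ that
$$mN-(K+D_2)\equiv\delta(\Delta-\Delta_1)-(1-\delta)(\Delta'-\Delta)$$
is ample.

Thus $mN$ is the sum of $K$ and a big klt boundary. By \cite{BCHM}, its minimal model programme with scaling over $P$, run on a small $\Q$-factorialization, terminates. Since $N$ is nef over $p$, every step is an isomorphism over a neighbourhood of $p$, and the end result is a model on which $N$ is semiample. After shrinking $P$, then, $N$ is the pull-back of an ample class by a contraction $f:X_P\rightarrow Z_P$. As $-(K+D_2)$ is $f$-ample, $Rf_*\OO=\OO$ and line bundles of degree zero on the contracted curves descend.

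It remains to restrict to the fibre. By (\ref{span}), some $L^i\otimes K^j$ with $i>0$ descends. Its generators lift $\zeta$ compatibly to $f^{-1}(V)$ and $V$, for small open sets $V\subset Z_P$. The flows identify the restriction of $f$ over $p$, locally on the target, with its restriction over $\iota(t)$ for small $t$. For general $t$ the latter has $Rf_*\OO=\OO$ by generic base change, and it is an isomorphism if $N$ is ample on $X_0$. The same is therefore true over $p$.
\end{prf}

\begin{lemma}\label{segment}
If $N$ and $N+aK$ are both ample on $X_0$, and $N+aK$ is ample on $X_s$, then $N$ is ample on $X_s$.
\end{lemma}
\begin{prf}
Otherwise some class on the segment joining them is nef but not ample on $X_s$. This class satisfies (\ref{span}) and is ample on $X_0$, which contradicts Proposition \ref{bpf} with ${\mathcal D}=0$.
\end{prf}

\subsection{The induction}\label{ind}
We can now prove Theorem \ref{klt}. If $K$ is pseudoeffective then $\sigma=0$ by Proposition \ref{psef}. Choose line bundles giving a basis of $N^1(X)$, with Euler fields $e_i$. Then $X\times S$, with the bivector $\sum\partial/\partial t_i\wedge e_i$ on the torus bundle, is the required family.

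Otherwise, by \cite{BCHM}, the minimal model programme with scaling of $\kappa$ ends with a Mori fibre space after finitely many steps. We use induction on the dimension, and then on the number of steps.

Let $a>0$ be the largest number such that $N=\kappa+aK$ is nef. Since $\kappa$ is generic, (\ref{span}) holds, so $N$ lies in at most one rational hyperplane. The face of the cone of curves on which $N$ vanishes is $K$-negative, hence rational, and so is a single ray. Let $f:X\rightarrow Z$ be its contraction. Then $N$ is a generic ample class on $Z$, and
$$N^1(X)=N^1(Z)\oplus\Q K.$$

We claim that $Z$ has a twistor family $\ZZ$ over $N^1(Z)\otimes\C$ with $N$ ample on every fibre. If $f$ is divisorial or of fibre type, then $Z$ is $\Q$-factorial and klt \cite{KM,Fuj}, and the claim follows from Lemma \ref{iso} and induction.

If $f$ is small, let $f^+:X^+\rightarrow Z$ be the flip. For a suitable small $\epsilon>0$, the class $N+\epsilon K$ is generic and ample on $X^+$. By induction we have a twistor family $\XX^+$ on all of whose fibres it is ample. By Lemma \ref{segment} the same holds for $N+\epsilon'K$ whenever $0<\epsilon'<\epsilon$. So $N$ is nef on every fibre.

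To apply Proposition \ref{bpf} to $N$ we need the divisor ${\mathcal D}$. Take $k>1$ sufficiently divisible. A general relative member of $\vert -kK\vert$, divided by $k$, is a klt boundary on $X$ whose log canonical class is trivial over $Z$. Its transform on $X^+$ is therefore klt too, and remains so when multiplied by $1+\delta$ for small rational $\delta>0$. The negative of the resulting log canonical class is $f^+$-ample. In particular $N$ is contractible at $0$, and Lemma \ref{spread} extends $f^+$ as a local product near $0$.

Let $H$ be an element of the lattice which is sufficiently ample on $Z$. By Serre's theorem and Cartan's Theorem A, the global sections of $H-kK$ on $\XX^+$ generate the relative base ideal of $-kK$ near $X^+$. Let ${\mathcal D}$ be $(1+\delta)/k$ times the divisor of a general one. Then $(\XX^+,{\mathcal D})$ is klt near $X^+$, and
$$mN-K-{\mathcal D}\equiv\delta K+mN-\frac{1+\delta}{k}H$$
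is ample on $X^+$ for large $m$.

By Proposition \ref{bpf}, $N$ is contractible at every point. The maps of Lemma \ref{spread} contract exactly the curves in the fibres on which $N$ has degree zero, so they glue to a single contraction of $\XX^+$. Restrict it to $N^1(Z)\otimes\C$. The bundles $L_\lambda$ with $\lambda\in N^1(Z)$ descend, and their bracket descends by taking direct images. This proves the claim.

Now lift $\ZZ$ along $f$ by Proposition \ref{lift}, and add the canonical direction by Proposition \ref{addK}. We obtain a twistor family over $N^1(X)\otimes\C$ with central fibre $X$. The map to $\ZZ$ is locally a product, so $-K$ is relatively ample for every $X_s\rightarrow Z_s$. Hence, for each $s$, the class $N-\epsilon K$ is ample on both $X_s$ and $X$ when $\epsilon$ is small. By Lemma \ref{segment}, $\kappa=N-aK$ is ample on $X_s$. \hfill$\Box$

\section{Examples}
\subsection{The quadric}
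Let $M=\PP_1\times\PP_1$, with $\sigma$ vanishing on a smooth elliptic curve $C$. As in Section 3 of \cite{Hit}, the flow in the direction of $\OO(1,-1)$ fixes $C$ and moves the restriction of $\OO(1,-1)$ through $\Pic^0C$ with constant non-zero velocity. This restriction is never trivial on a quadric, but it becomes trivial along a translate of a lattice in the $t$-plane. At those times the fibre is the Hirzebruch surface $F_2$.

So a complete family cannot keep $-K$ ample, and some genericity of $\kappa$ is needed in Theorem \ref{klt}. The class $\kappa$ decides which of $\OO(1,-1)$ and $\OO(-1,1)$ becomes effective on the special fibres.

\subsection{Hilbert schemes}
A rationally connected manifold has no holomorphic $2$-forms, so Theorem \ref{main} applies to all of its Poisson structures and all of its second cohomology. This covers Fano manifolds, and the Hilbert schemes of points on any rational Poisson surface. For the latter, the Kodaira-Spencer class which Hitchin obtains from the exceptional divisor is tangent to a smooth family of projective Poisson manifolds over all of $\C$, however singular or non-reduced the anticanonical curve may be.

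\end{document}
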